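\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\loc{\mathrm{loc}}
\newcommand\view{\mathrm{view}}
\newcommand\scc{\mathrm{scc}}
\newcommand\com{\mathrm{com}}
\newcommand\gap[1]{\langle #1\rangle}

\title{A Simpler Zielonka-type Construction\\
for Connectedly Communicating Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erard, Monmege, Srivathsan and Sur recently gave a construction that turns a
connectedly communicating deterministic finite automaton (DFA) into a
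deterministic asynchronous automaton (AA). They state a bound of
$O((nd|\Sigma|^{3d-3})^{s+1})$ local states, for a DFA with $n$ states,
fairness parameter $d$ and separation depth $s$. We give a short,
self-contained construction with a single invariant, which uses
$O((nd|\Sigma|^{2d-1})^{s+1})$ local states.
The original bound needs two corrections, and we give a counterexample for
each. First, $d$ and $s$ must be measured on the same decomposition of the DFA.
Our theorem allows either one to be kept as originally defined. Second, the
exponent $3d-3$ is too small when $d=1$. For all $d\ge2$, our exponent is at
most $3d-3$.
\end{abstract}

\section{Introduction}

An asynchronous automaton (AA) consists of finite-state processes that exchange
information only when they perform a common action. By Zielonka's
theorem~\cite{Zie87}, every DFA in which independent actions commute has an
equivalent deterministic AA. The general construction of~\cite{GGMW10} is
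intricate, and it is exponential in the number of processes. Easier
constructions exist for tree and tree-like architectures~\cite{KM13,LMP26}, and
for \emph{fair} specifications, in which no process stays idle for
long~\cite{Fair}.

\emph{Connected communication}, introduced by Madhusudan, Thiagarajan and
Yang~\cite{MTY05}, is weaker than fairness: two processes may lose contact for
a long time, provided that they lose it for good. B\'erard, Monmege, Srivathsan
and Sur~\cite{CCP} extended their construction for fair specifications to this
setting. Each process splits its view into phases by a recursive procedure,
based on what it knows about the knowledge of the others. Correctness rests on
five invariants and on lemmas from the fair case. Acceptance is decided by a
bottom-up computation on a tree of separations.

We give a simpler construction and proof. We write views in lexicographic
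normal form, so that a view is an ordinary word and its phases can be read off
the run of the DFA. A process keeps at most the last $2d-2$ letters of each
phase. The only invariant is that all its partners have the same word up to the
end of each forgotten factor. To decide acceptance, we fill in the forgotten
factors with fixed words having the same effect, and run the DFA.

The size bound of~\cite{CCP} is false as printed, so we prove a corrected
version. There, $d$ is measured inside strongly connected components (SCCs),
while $s$ counts the moments when processes separate. A transition between SCCs
that separates nobody is counted by neither parameter, and
Proposition~\ref{prop:mixed} turns this into a counterexample. One can count
these transitions either in $d$ or in $s$, and Theorem~\ref{thm:main} covers
both choices. For $d\ge 2$ it then gives the bound of~\cite{CCP} or a better
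one. For $d=1$ that bound is false under both choices
(Proposition~\ref{prop:one}).

Several ingredients come from earlier work. Storing a suffix of a normal form
of the view, the threshold $2d-2$ and the modulo counters are
from~\cite{Fair}. The potential communication relation and the idea of cutting
a prefix in each of several phases are from~\cite{CCP}. Replacing a word by
another one with the same effect is the idea behind the ``diamond'' function of
Cori, M\'etivier and Zielonka~\cite{CMZ93}. No result of these papers is used
without proof.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:ccp} defines
the parameters. Section~\ref{sec:construction} contains the construction and
its whole proof. The counterexamples, on which the construction does not
depend, are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

A \emph{distributed alphabet} $(\Sigma,\loc)$ assigns to each letter $a$ a
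non-empty subset $\loc(a)$ of a finite set $P$ of processes. For a word $u$,
let $\loc(u)$ be the set of processes involved in its letters. We say that $u$
is \emph{located in} $X$ if $\loc(u)\subseteq X$. Two letters are
\emph{independent} if they share no process. We write $u\sim v$ if $v$ is
obtained from $u$ by swapping adjacent independent letters.

Let $\pi_p(u)$ be the subsequence of the letters of $u$ that involve $p$. The
classical projection lemma (see~\cite{DR95}) states that
\begin{equation}\label{eq:proj}
 u\sim v \quad\Longleftrightarrow\quad \pi_p(u)=\pi_p(v)\text{ for all }p\in P.
\end{equation}
Indeed, swaps preserve projections. Conversely, if the projections agree and
$u$ starts with $a$, the first $a$ of $v$ can be moved to the front, and we
conclude by induction.

\paragraph*{Traces}
The positions of a word are called \emph{events}. A \emph{chain} is an
increasing sequence of events in which any two consecutive ones share a
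process. The \emph{trace} $t$ of the word is its set of labelled events, with
$e\le f$ if a chain leads from $e$ to $f$. The linearisations of $t$ form a
class of $\sim$. An \emph{ideal} is a downward closed set of events. Any
linearisation of an ideal extends to a linearisation of $t$, and its $i$-th
letter $a$ is the $i$-th $a$-event of $t$. We therefore identify such a word
with its sequence of events.

\paragraph*{Views}
The \emph{view} $\view_p(t)$ is the least ideal containing all the events that
involve~$p$. Each of its events is joined by a chain to the last event of $p$.
For $R\subseteq P$, we let $\view_R(t)=\bigcup_{p\in R}\view_p(t)$.

\paragraph*{Lexicographic normal form}
Fix a total order on $\Sigma$. The \emph{normal form} of a trace~\cite{AK79} is
the linearisation obtained by repeatedly removing the minimal event with the
least label. When $t$ is clear, we write $w$, $w_p$ and $w_R$ for the normal
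forms of $t$, $\view_p(t)$ and $\view_R(t)$. Appending a letter $a$ to $t$
changes $w_p$ into $w_{\loc(a)}\,a$ for $p\in\loc(a)$, and changes no other
view.

\begin{lemma}\label{lem:nf}
\begin{enumerate}
\item The normal form of an ideal lists its events in the same order as $w$.
\item If $R\ne\emptyset$ and $w_p=xu_p$ for all $p\in R$, then $w_R=xu$ for a
word $u$ that depends only on $(u_p)_{p\in R}$. We call $u$ the \emph{join} of
the words $u_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At each step of the procedure on $t$, the minimal remaining events of the
ideal are among the minimal remaining events of $t$. When one of them is
removed, it is thus the one with the least label.

(2) By (1), each event of each $u_p$ comes after all of $x$ in $w$, so
$w_R=xu$ for some $u$. For each process $r$, the events of $r$ in an ideal form
an initial segment of its events in $t$. Hence $\pi_r(u)$ is the longest of the
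words $\pi_r(u_p)$. By~\eqref{eq:proj} this determines the trace of $u$, and a
suffix of a normal form is itself a normal form.
\end{proof}

\paragraph*{Specifications and asynchronous automata}
A DFA $\A=(Q,\Sigma,q_0,\delta,Q_f)$ has a partial transition function. We
abbreviate $\delta(q_0,u)$ to $\delta(u)$, and call $u$ \emph{readable} if this
state is defined. Equalities between values of $\delta$ allow both sides to be
undefined. The DFA has the \emph{diamond property} if
$\delta(q,ab)=\delta(q,ba)$ for all $q$ and all independent $a,b$. Then
$\delta(q,u)$ depends only on the trace of $u$, and the ideals of a readable
trace are readable. The DFA is \emph{trim} if every state lies on an accepting
run.

An AA has a finite set $Q_p$ of local states and an initial state for each
process $p$, a map $\delta_a$ from $\prod_{p\in\loc(a)}Q_p$ to itself for each
letter $a$, and a set $F\subseteq\prod_{p\in P}Q_p$ of accepting global states.
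Reading $a$ applies $\delta_a$ to the processes of $\loc(a)$ and leaves the
others unchanged.

\section{Connectedly Communicating Processes}\label{sec:ccp}

Processes $p,p'$ are \emph{separated} in a word $z$ if $z\sim z_1z_2$ with
$\loc(z_1)\cap\loc(z_2)=\emptyset$, $p'\notin\loc(z_1)$ and
$p\notin\loc(z_2)$. Following~\cite{MTY05,CCP}, $\A$ is \emph{connectedly
communicating} if there is a $\kappa$ with this property: whenever $uvz$ is
accepted, $|\pi_p(v)|\ge\kappa$ and $p'\notin\loc(v)$, the processes $p$ and
$p'$ are separated in $z$.

The \emph{potential communication relation} $\equiv_q$ is the least equivalence
on $P$ such that each letter on each path from $q$ is located in a single
class. This agrees with the definition in~\cite{CCP}, since two distinct
processes fail to be separated in $z$ exactly when they are connected through
letters of $z$ with overlapping locations. Along a path, classes can only
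shrink. For a readable word $x$, we write $[p]_x$ for the class of $p$ under
$\equiv_{\delta(x)}$.

\begin{definition}\label{def:layering}
A \emph{layering} of $\A$ is a partition of $Q$ into numbered \emph{layers}
such that no transition decreases the number, and $\equiv_q$ is constant on
each layer.
\begin{itemize}
\item Its \emph{depth} $s$ is the largest number of layer changes on a path.
\item Its \emph{fairness parameter} is the least $d\ge1$ with this property: if
a path stays in one layer, $X$ is a class of that layer, and the label $v$ of
the path is located in $X$ and has length at least $d$, then $\loc(v)=X$.
\end{itemize}
\end{definition}

The next lemma is essentially one direction of the characterisation
in~\cite[Section~4]{CCP}. Like the other statements of this section, it is
proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:finite}
If $\A$ is trim and connectedly communicating, every layering has a finite
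fairness parameter $d\le|Q|$.
\end{lemma}

\paragraph*{Two layerings}
The SCCs, in topological order, form a layering, whose parameters we call
$d_\scc$ and $s_\scc$. A second layering groups the states that have the same
relation $\equiv_q$, in order of non-decreasing number of classes. We call its
parameters $d_\com$ and $s_\com$.

\begin{example}\label{ex:dfa}
Let $\loc(a)=\loc(c)=\{1,2\}$, $\loc(b)=\{2,3\}$ and $\loc(e)=\{1\}$. Take the
transitions $q_0\xrightarrow{a}q_1\xrightarrow{b}q_0\xrightarrow{c}q_2$, with
loops $b$ and $e$ on the accepting state $q_2$. Both layerings consist of
$\{q_0,q_1\}$, which has a single class, and $\{q_2\}$, which has the classes
$\{1\}$ and $\{2,3\}$. Here $d=2$ and $s=1$.
\end{example}

The ``maximum fairness parameter'' of~\cite{CCP} is $d_\scc$, and its
``separation depth'' is $s_\com$. The main theorem of~\cite[Section~5]{CCP}
thus asserts that every connectedly communicating $n$-state DFA with the
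diamond property has an equivalent AA with
\begin{equation}\label{eq:printed}
 O\big((n\times d_\scc\times|\Sigma|^{3d_\scc-3})^{s_\com+1}\big)
\end{equation}
local states per process. This bound fails for two separate reasons. The DFAs
in both propositions below are trim, connectedly communicating, and have the
diamond property.

\begin{proposition}\label{prop:mixed}
Over a fixed distributed alphabet with two processes, there is for each
$m\ge1$ a DFA with $O(m^2\,48^m)$ states, $d_\scc=1$ and $s_\com=0$, such that
every equivalent AA has a process with at least $64^m$ local states.
\end{proposition}

So no bound of the form $f(d_\scc,s_\com,|\Sigma|)\times n^{s_\com+1}$ holds,
whatever the function $f$.

\begin{proposition}\label{prop:one}
For each $m\ge2$ there is a DFA with $3m+2$ states, and with $d=1$ and $s=3$
for both layerings, such that every equivalent AA has a process with more than
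$2^{m/4}$ local states.
\end{proposition}

So even when $d$ and $s$ come from the same layering, the exponent of
$|\Sigma|$ cannot vanish at $d=1$.

\section{Construction for connectedly communicating specifications}
\label{sec:construction}

\begin{theorem}\label{thm:main}
Let $\A$ be an $n$-state DFA over $(\Sigma,\loc)$ with the diamond property,
and with a layering of depth $s$ and finite fairness parameter $d$. There is an
AA $\B$ with the same language in which each process has
$O\big((n\times d\times|\Sigma|^{2d-1})^{s+1}\big)$ local states. The implied
constant is absolute.
\end{theorem}

By Lemma~\ref{lem:finite}, this applies to every connectedly communicating DFA
with the diamond property, once useless states are removed. We may take
$(d,s)=(d_\scc,s_\scc)$ or $(d,s)=(d_\com,s_\com)$. Since $2d-1\le3d-3$ for
$d\ge2$, the bound~\eqref{eq:printed} itself follows whenever $d_\scc\ge2$ and
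either $d_\scc=d_\com$ or $s_\scc=s_\com$.

\paragraph*{Overview}
Process $p$ stores the word $w_p$ with some factors forgotten. When processes
meet, they first make sure that they have forgotten the same factors. They then
join what follows the last of these factors, append the new letter, and forget
a little more. Throughout, $k=2d-2$.

\paragraph*{States of $\B$}
In a readable word $v$, the letters on which the run changes layer separate at
most $s+1$ factors, possibly empty. These factors are the \emph{phases} of $v$.
A \emph{summary} of $v$ is obtained by replacing, in some of the phases, a
non-empty prefix $h$ by the symbol
\[
 \gap{\delta(yh),\ |h|\bmod(2k+1)},
\]
where $y$ is the part of $v$ before the phase. We call $(y,h)$ a \emph{gap}.
Note that $[p]_y=[p]_{yh}$ for all $p$. Reading a summary from left to right
gives the state of $\A$ before and after each of its symbols, and hence the
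division into phases.

A summary is \emph{short} if at most $k$ letters remain in each phase. The
local states of $\B$ are the short summaries and a failure state $\bot$. The
initial state is the empty word.

\begin{definition}\label{def:invariant}
Given a trace $t$, a readable prefix $x$ of $w_p$ is \emph{settled for $p$} if
it is a prefix of $w_r$ for every $r\in[p]_x$. A global state \emph{satisfies
the invariant for $t$} if, for every $p$, the word $w_p$ is readable and the
state of $p$ is a short summary of $w_p$ in which $yh$ is settled for $p$ for
each gap $(y,h)$.
\end{definition}

The initial global state satisfies the invariant for the empty trace.

\paragraph*{Cutting}
We first observe that what a process knows beyond an ideal stays within its
class.

\begin{lemma}\label{lem:confined}
Let $w_p$ be readable, and let $x$ be a linearisation of an ideal contained in
$\view_p(t)$. Then every event of $\view_p(t)$ outside $x$ is located in
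$[p]_x$.
\end{lemma}

\begin{proof}
Write $w_p\sim xz$. As $z$ labels a path from $\delta(x)$, each of its events
is located in a single class of $\equiv_{\delta(x)}$. A chain from such an
event to the last event of $p$ stays in $z$, so that class is $[p]_x$.
\end{proof}

The next lemma is the only place where fairness is used.

\begin{lemma}\label{lem:cut}
Suppose that the view of every process in $t$ is readable. Let $x$ be a prefix
of $w_p$ whose last letter lies in a phase and is followed by at least $k$
letters of that phase. Then $x$ is settled for $p$.
\end{lemma}

\begin{proof}
Let $X=[p]_x$ and $r\in X$. Let $e$ be the last event of $x$, and $v$ the
factor of $w_p$ of length $2d-1$ that starts with $e$. By
Lemma~\ref{lem:confined}, applied to the prefix before $e$, the event $e$ and
all later events of $w_p$ are located in $X$.

Since $\view_r(t)$ is an ideal, $v\sim v_1v_2$, where $v_1$ lists the events of
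$v$ that lie in $\view_r(t)$. The path reading $v_1v_2$ has the same ends as
the one reading $v$, so it stays in the same layer. As $r\notin\loc(v_2)$, we
have $|v_2|<d$. Hence $|v_1|\ge d$ and $\loc(v_1)=X$. The events of $v_1$ lie
in the views of both $p$ and $r$, and none precedes $e$ in $w$. Therefore:
\begin{itemize}
\item[$(*)$] every event of $t$ that involves a process of $X$ and does not
come after $e$ in $w$ lies in both $\view_p(t)$ and $\view_r(t)$.
\end{itemize}

Given an event $f$ of $x$, take a chain from $f$ to the last event of $p$, and
let $g$ be the last event of this chain in $x$. Either $g$ involves $p$, or it
shares a process with an event of $w_p$ after $e$. In both cases $(*)$ puts
$g$, and hence $f$, in $\view_r(t)$. So $\view_r(t)$ contains $x$.

By Lemma~\ref{lem:confined}, the other events of $\view_r(t)$ are located in
$X$. If one of them preceded $e$ in $w$, it would lie in $\view_p(t)$ by $(*)$,
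and hence in $x$. So they all come after $e$, and $x$ is a prefix of $w_r$ by
Lemma~\ref{lem:nf}(1).
\end{proof}

\paragraph*{Catching up}
The counters allow partners to agree on their gaps.

\begin{lemma}\label{lem:catch}
Suppose that the invariant holds for $t$, and let $R\subseteq P$. From the
local states of $R$ alone, one can compute new local states for $R$ such that
the invariant still holds, and each gap $(y,h)$ of each $p\in R$ is also a gap
of every $r\in R\cap[p]_y$.
\end{lemma}

\begin{proof}
Let $p\in R$ have a gap $(y,h)$ in its $i$-th phase, and let
$r\in R\cap[p]_y$. Since $yh$ is a prefix of $w_r$, the $i$-th phase of $w_r$
also starts after $y$. Let $(y,h')$ be the gap of $r$ in this phase, with
$h'=\varepsilon$ if there is none. By symmetry, $yh'$ is a prefix of $w_p$.

Both phases thus begin with the longer of $h$ and $h'$. As both summaries are
short, $-k\le|h|-|h'|\le k$, so the counters modulo $2k+1$ determine this
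difference. If it is positive, $r$ deletes that many letters from the start of
what remains of its $i$-th phase, and adopts the gap symbol of $p$. The
invariant is preserved because $[r]_y=[p]_y$. Repeat this in a fixed order
until no difference is positive. Each step deletes a letter, so the procedure
stops, and then by symmetry all the differences are zero.
\end{proof}

\paragraph*{Transitions of $\B$}
On a letter $a$, the processes of $R=\loc(a)$ proceed as follows. To
\emph{fail} means that they all move to $\bot$.
\begin{enumerate}
\item Fail if one of them is in $\bot$, or if $R\not\subseteq[p]_{w_p}$ for
some $p\in R$.
\item Catch up within $R$, by Lemma~\ref{lem:catch}. Since
$R\subseteq[p]_{w_p}\subseteq[p]_y$ for each gap $(y,h)$ of each $p\in R$, they
now all have the same gaps. Let $x=yh$ for the last of these gaps, or
$x=\varepsilon$ if there is none. Then $w_p=xu_p$, and the state of $p$ is
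$\gamma u_p$, for a common summary $\gamma$ of $x$.
\item Compute the join $u$ of the words $u_p$. Fail if $ua$ cannot be read from
$\delta(x)$. Otherwise $\gamma ua$ is a summary of the new view $w_R\,a=xua$.
\item In each phase of $\gamma ua$ with more than $k$ remaining letters, move
all but the last $k$ into the gap of that phase, creating or updating its
symbol. The result is the new state of every process of $R$.
\end{enumerate}
These steps use only the local states of $R$. On tuples for which they make no
sense, which the invariant excludes, we let the processes fail.

\begin{example}
In Example~\ref{ex:dfa} we have $k=2$. After $aba$, processes $1$ and $2$ hold
$\gap{q_1,1}ba$, while process $3$ holds $ab$. On the next letter $b$, process
$3$ catches up to $\gap{q_1,1}b$. The join of $ba$ and $b$ is $ba$, so step~3
gives $\gap{q_1,1}bab$, and step~4 gives $\gap{q_0,2}ab$. After the further
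letters $c\,bbb\,eee$, process $1$ holds $\gap{q_0,2}abc\gap{q_2,1}ee$, and the
other two hold $\gap{q_0,2}abc\gap{q_2,1}bb$.
\end{example}

\begin{lemma}\label{lem:step}
Suppose that the invariant holds for $t$. If the transition on $a$ fails, then
$ta$ is not readable. Otherwise the invariant holds for $ta$.
\end{lemma}

\begin{proof}
If step~1 fails, then $a$ occurs on no path from $\delta(w_p)$ for some
$p\in R$. If step~3 fails, then the ideal $w_R\,a$ of $ta$ is not readable. In
both cases $ta$ is not readable.

Otherwise, the view of every process in $ta$ is readable. The gaps created or
enlarged in step~4 satisfy the invariant by Lemma~\ref{lem:cut}, applied to
$ta$. Let $(y,h)$ be any other gap, of any process $p$, and let $X=[p]_y$. If
$X\cap R=\emptyset$, the views of the processes of $X$ have not changed. If
there is an $r\in X\cap R$, then $R\subseteq[r]_{w_r}\subseteq[r]_y=X$. So $yh$
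is a prefix of the old view of each process of $R$, and by
Lemma~\ref{lem:nf}(2) it is a prefix of their new view $w_R\,a$. In both cases
$yh$ remains settled for $p$.
\end{proof}

\paragraph*{Determining the accepting states of $\B$}
For all $q,q'\in Q$ and $X\subseteq P$, fix a word $\theta(q,q',X)$ that is
located in $X$ and leads from $q$ to $q'$, if there is one. Given a global
state without $\bot$, catch up within $P$. Then, in the state of each process
$p$, replace the symbol of each gap $(y,h)$ by
\[
 \hat h=\theta\big(\delta(y),\delta(yh),[p]_y\big).
\]
Under the invariant this word exists, because $h$ is located in $[p]_y$ by
Lemma~\ref{lem:confined}. Call the resulting word $\hat w_p$. The global state
is accepting if these operations succeed and $\A$ accepts a word $\hat v$ with
$\pi_p(\hat v)=\pi_p(\hat w_p)$ for all $p$. All other global states are
rejecting.

\begin{lemma}\label{lem:accept}
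A global state that satisfies the invariant for $t$ is accepting if and only if
$\A$ accepts $t$.
\end{lemma}

\begin{proof}
By~\eqref{eq:proj}, it suffices to find one word $\hat v$ with the required
projections and with $\delta(\hat v)=\delta(w)$. List the distinct gaps left
after catching up as $(y_1,h_1),\dots,(y_\ell,h_\ell)$, with
$|y_1|\le\dots\le|y_\ell|$. Let $X_i$ be the class of $\equiv_{\delta(y_i)}$
in which $h_i$ is located. By Lemmas~\ref{lem:confined} and~\ref{lem:catch},
the $i$-th gap belongs exactly to the processes of $X_i$.

We claim that for $j<i$, no event of $y_jh_j$ outside $y_i$ involves a process
of $X_i$. Pick $r\in X_j$, so that $y_jh_j$ is a prefix of $w_r$. If
$r\in X_i$, both gaps belong to $r$, so $y_jh_j$ is a prefix of $y_i$. Suppose
that $r\notin X_i$. By Lemma~\ref{lem:confined}, applied to the processes of
$X_i$, an event outside $y_i$ that involves one of them is located in $X_i$.
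Every chain starting at such an event therefore stays located in $X_i$, so the
event is not in $\view_r(t)$. This proves the claim.

Build a linearisation $v$ of $t$ as follows. For $i=1,\dots,\ell$, list the
events of $y_i$ not yet listed, followed by $h_i$. Finish with the remaining
events of $t$, in the order of $w$. By the claim, no event of $h_i$ is listed
before its turn, and the prefix $v_i$ of $v$ before $h_i$ satisfies
$v_i\sim y_iz_i$ with $\loc(z_i)\cap X_i=\emptyset$. As $z_i$ commutes with
both $h_i$ and $\hat h_i$,
\[
 \delta(v_i\hat h_i)=\delta(y_i\hat h_iz_i)=\delta(y_ih_iz_i)=\delta(v_ih_i).
\]
Let $\hat v$ be $v$ with every $h_i$ replaced by $\hat h_i$. Applying these
equalities from left to right gives $\delta(\hat v)=\delta(v)=\delta(w)$.

Finally, $\pi_p(v)=\pi_p(w_p)$ for each $p$. If $p\notin X_i$, the $i$-th
replacement does not affect this projection. If $p\in X_i$, then
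$\pi_p(v_i)=\pi_p(y_i)$, so it changes the projection at the same place as the
corresponding replacement in $w_p$. The gaps of $p$ also come in the same order
in $v$ and in $w_p$. Hence $\pi_p(\hat v)=\pi_p(\hat w_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no transition fails on the input, $\B$ and $\A$ agree by
Lemmas~\ref{lem:step} and~\ref{lem:accept}. Otherwise some process stays in
$\bot$, so $\B$ rejects. By Lemma~\ref{lem:step}, the prefix ending at the
first failure is not readable, so $\A$ rejects too.

It remains to count the states. We may assume $|\Sigma|\ge2$, since with a
single letter its processes can simply run $\A$. Split a short summary after
each letter that changes layer, which gives at most $s+1$ pieces. Describe each
piece by the state from which its remaining letters are read ($n$ choices), its
counter or the absence of a gap ($2k+2\le4d$ choices), and its at most $2d-1$
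letters (at most $2|\Sigma|^{2d-1}$ choices). There are at most $8K$
descriptions, where $K=nd|\Sigma|^{2d-1}$. The pieces lie in distinct layers,
in increasing order, so the \emph{set} of their descriptions determines the
summary. Counting $\bot$ as the empty set, the number of local states is at
most
\[
 \sum_{j=0}^{s+1}\binom{8K}{j}\le K^{s+1}\sum_{j\ge0}\frac{8^j}{j!}
 =\mathrm e^8K^{s+1}.\qedhere
\]
\end{proof}

\section{Conclusion and perspectives}

Connectedly communicating specifications can be distributed by storing each
view as a word and keeping only the end of each phase. The proof uses just two
properties of the relations $\equiv_q$: classes shrink along transitions, and
each enabled letter is located in one class. If every path of length $d$ in
$\A$ involves all processes, we may thus use one layer and one class. No letter
changes layer, and the count gives $O(nd|\Sigma|^{2d-2})$ local states,
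compared with $O(nd|\Sigma|^{3d-3})$ in~\cite{Fair}. We do not know whether the
exponent of $n$ in Theorem~\ref{thm:main} has to grow with~$s$.

\appendix

\section{\texorpdfstring{Proofs of Section~\ref{sec:ccp}}{Proofs}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Take a path of length at least $|Q|$ inside a layer, with label located in a
class $X$. It contains a cycle around some state $q$, with label
$v\ne\varepsilon$. Suppose that $\loc(v)\ne X$. By minimality of $\equiv_q$,
some path $za$ from $q$ ends with a letter $a$ that involves both a process
$p\in\loc(v)$ and a process $p'\notin\loc(v)$. As $\A$ is trim, there are words
$u,u'$ such that $uv^\kappa zau'$ is accepted for all $\kappa$. But $p$ and
$p'$ are not separated in $zau'$, which contradicts connected communication.
\end{proof}

The exponential lower bounds of~\cite{GGMW10,Fair} concern locally rejecting
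AAs, whereas refuting~\eqref{eq:printed} requires bounds for all AAs. We obtain
them by counting arguments of the kind used for simultaneous
messages~\cite{BGKL03}.

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
Let $G=\mathbb Z/16\mathbb Z$. With all indices ranging over $G$, process $p$
has the private letters $a_{i,y}$ and $a_?$, process $p'$ has the private
letters $b_{j,z}$ and $b_?$, and the letters $c_x$ are shared. For $x\in G$,
put
\[
 g(x,a_{i,y},b_{j,z})=i+j-x,\qquad g(x,a_{x,y},b_?)=y,\qquad
 g(x,a_?,b_{x,z})=z,
\]
and let $g(x,\alpha,\beta)=0$ for all other private letters $\alpha$ of $p$ and
$\beta$ of $p'$. For $\bar x\in G^m$, write
$c_{\bar x}=c_{x_1}\cdots c_{x_m}$. Let $L$ be the closure under $\sim$ of the
words
\[
 c_{\bar x}\;\alpha_1\cdots\alpha_m\;\beta_1\cdots\beta_m\;c_{\bar o}\;c_0^{\,r}
 \qquad\text{with $r\ge0$ and $o_l=g(x_l,\alpha_l,\beta_l)$ for all $l$.}
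\]
Let $\A$ be the DFA of the non-empty residuals of $L$. It is trim and has the
diamond property. A factor of a word of $L$ with more than $m$ letters
involving one process contains a shared letter, so $\A$ is connectedly
communicating. Only $c_0$ occurs on cycles, so $d_\scc=1$. The letter $c_0$
occurs on a path from every state, so $s_\com=0$.

\emph{Size of $\A$.} There are at most $48$ functions $g(x,\alpha,\cdot)$.
Indeed, this function is determined by $y$ if $\alpha=a_{x,y}$, by $i-x$ if
$\alpha=a_{i,y}$ with $i\ne x$, and by $x$ if $\alpha=a_?$. Likewise there are
at most $48$ functions $g(x,\cdot,\beta)$. The residual after
$c_{\bar x}\,\alpha_1\cdots\alpha_\mu\,\beta_1\cdots\beta_\nu$ is determined by
$\mu$, $\nu$ and one item for each $l$. According to which of $\alpha_l$ and
$\beta_l$ have been read, this item is $x_l$, $g(x_l,\alpha_l,\cdot)$,
$g(x_l,\cdot,\beta_l)$ or $o_l$. This gives at most $(m+1)^2\,48^m$ residuals.
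Shorter and longer prefixes contribute at most $2\cdot16^m$ more.

\emph{Size of an equivalent AA.} For $\bar x,\bar y,\bar z\in G^m$, let
$(\sigma,\sigma')$ be the global state after
\[
 c_{\bar x}\;a_{x_1,y_1}\cdots a_{x_m,y_m}\;b_{x_1,z_1}\cdots b_{x_m,z_m}.
\]
The only word of length $m$ accepted from $(\sigma,\sigma')$ is $c_{\bar x}$.
So this pair determines $\bar x$, and with it the state $\tau$ of $p'$ after
$c_{\bar x}\,b_?^{\,m}$. The only word of length $m$ accepted from
$(\sigma,\tau)$ is $c_{\bar y}$. So $(\sigma,\sigma')$ determines $\bar y$, and
symmetrically $\bar z$. There are thus at least $16^{3m}$ global states, and
one of the two processes has at least $64^m$ local states.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $M=\{1,\dots,m\}$. The processes are $p,p',o,o'$ and the elements of $M^3$.
Identify a function $H\colon M^2\to M$ with its graph in $M^3$. For all such
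$H$, all $y,z\in M$ and all $T\subseteq M$, take letters with
\[
 \loc(a_{H,y})=\{p,o\}\cup H,\qquad
 \loc(b_{H,z})=\{p',o'\}\cup(M^3\setminus H),\qquad
 \loc(c_T)=\{p,p'\}.
\]
The only independent pairs are $a_{H,y}$ and $b_{H,z}$ with the same $H$. The
states are $q_0$, an accepting state $q_f$, and $A_x,B_x,C_x$ for $x\in M$. The
transitions are
\[
 q_0\xrightarrow{a_{H,y}}A_y\xrightarrow{b_{H,z}}C_{H(y,z)},\qquad
 q_0\xrightarrow{b_{H,z}}B_z\xrightarrow{a_{H,y}}C_{H(y,z)},\qquad
 C_x\xrightarrow{c_T}q_f\ \text{ if }x\in T.
\]
This DFA is trim and has the diamond property. It is connectedly communicating
because its language is finite. Every transition strictly refines the potential
communication relation: an $a$-letter isolates $o$, a $b$-letter isolates $o'$,
and a $c$-letter separates $p$ from $p'$. Hence $d=1$ and $s=3$ for both
layerings.

Suppose that an equivalent AA has at most $N\le2^{m/4}$ local states per
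process. After $a_{H,y}b_{H,z}$, the state of $p$ depends only on $(H,y)$, and
that of $p'$ only on $(H,z)$. Call these states $\sigma(H,y)$ and
$\sigma'(H,z)$. For a pair $\rho$ of states of $p$ and $p'$, let
$\Lambda(\rho)$ be the set of values $H(y,z)$ over all triples $(H,y,z)$ that
lead to $\rho$.

Distinct sets $T,T'\subseteq\Lambda(\rho)$ satisfy
$\delta_{c_T}(\rho)\ne\delta_{c_{T'}}(\rho)$. Indeed, some triple leading to
$\rho$ has its value in exactly one of them, so exactly one of
$a_{H,y}b_{H,z}c_T$ and $a_{H,y}b_{H,z}c_{T'}$ is accepted. Therefore
$2^{|\Lambda(\rho)|}\le N^2$, that is, $|\Lambda(\rho)|\le m/2$.

A function $H$ is determined by the $2m$ states $\sigma(H,y)$ and
$\sigma'(H,z)$, together with the rank of each $H(y,z)$ in
$\Lambda(\sigma(H,y),\sigma'(H,z))$. Hence
\[
 m^{m^2}\le N^{2m}(m/2)^{m^2}\le2^{-m^2/2}\,m^{m^2},
\]
a contradiction.
\end{proof}

\end{document}
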